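\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{remark}
\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{cor}{\bf Corollary}[section]
\newtheorem{prop}{\bf Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ewt}{\operatorname{ewt}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Dimensions of Weierstrass cycles and rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the dimension of every component of a Weierstrass cycle in terms of the first three generators of the semigroup. This proves Pflueger's conjecture on components of codimension less than $g$ for all semigroups that have at most three generators below the largest gap.
\end{abstract}

\maketitle

Let $C$ be a smooth connected complex projective curve of genus $g\geq 2$ with a marked point $p$. The pole orders at $p$ of functions regular on $C\setminus p$ form the Weierstrass semigroup $H\subset\mb N_0$. Its complement consists of $g$ numbers, called gaps. By a generator of $H$ we always mean a minimal generator, that is, a positive element that is not a sum of two positive elements. We denote by $\gamma(n)$ the number of gaps greater than $n$. The Riemann-Roch theorem takes the form
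\begin{equation*}
h(n):=h^0(\mc O(np))=n+1-g+\gamma(n).
\end{equation*}

For a numerical semigroup $H$ of genus $g$, let $\mc M_H\subset\mc M_{g,1}$ be the locus of pointed curves with Weierstrass semigroup $H$. Its closure is the Weierstrass cycle $W_H$. Liou and Schwarz \cite{LS} used the Krichever map to calculate the classes of Weierstrass cycles under the hypothesis that the cycle has the expected dimension. To verify a hypothesis of this kind, one has to control all components of the cycle.

The classical upper bound for the codimension of $\mc M_H$ is the weight, the sum of $\gamma(n)$ over all positive $n\in H$. Pflueger \cite{Pf} replaced it by the effective weight
\begin{equation*}
\ewt(H)=\sum_{n\ \text{a generator of}\ H}\gamma(n).
\end{equation*}
He proved that every component of $\mc M_H$ has codimension at most $\ewt(H)$. Extending results of Eisenbud and Harris \cite{EH} and of Komeda \cite{Kom}, he proved also that for $\ewt(H)<g$ at least one component has codimension equal to $\ewt(H)$. He conjectured \cite[Conjecture 1.5]{Pf} that \emph{if $\mc M_H$ has a component of codimension less than $g$, then all its components have codimension $\ewt(H)$.}

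The theorems just quoted construct one good component by smoothing a reducible curve. The conjecture requires an upper bound for the dimension of an arbitrary component. The general bound of Deligne and Pinkham \cite{Pin} agrees with the effective weight only for the negatively graded semigroups classified by Rim and Vitulli \cite{RV}. The conjecture is known also for semigroups with two generators and in low genus; see \cite{Nak} and the survey in \cite[Section 2]{Pf}.

Let $a<b<c$ be the three smallest generators of $H$. We will prove that
\begin{equation*}
\dim\mc M_H\leq\max\{\,2g-2,\ \ 3g-2-\gamma(a)-\gamma(b)-\gamma(c)\,\}
\end{equation*}
(Theorem \ref{main}). There is no restriction on the genus or on the remaining generators. It follows that the conjecture holds for every semigroup with at most three generators below the largest gap (Theorem \ref{pfl}). The number $2g-2$ cannot be lowered. We do not prove the conjecture for semigroups with four or more generators below the largest gap; for them we obtain only the inequality.

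The analogous inequality with the single term $\gamma(a)$ is the count of branch points of a covering of the line \cite{Arb}. The inequality with two terms follows from the deformation theory of plane curves due to Arbarello and Cornalba \cite{AC}; see also \cite{CK}. In that case the normal sheaf has rank one, and it is non-special as soon as it has more than $g$ sections. Three functions define a curve in space. Its normal sheaf has rank two, and families of excess dimension do occur: the semigroup $\langle 6,7,8\rangle$ has genus $9$, effective weight $12$ and codimension $11$ \cite{Pf}.

In Section 1 we show that the curves of a large family of excess dimension move on surfaces. We do this by passing the curves through many general points. This device is familiar from the study of free and non-free curves; see \cite{Kol}, \cite{LRT}. In Section 2 we prove that the surfaces are rational and use adjunction to count their parameters. In Section 3 we apply the results to Weierstrass cycles.

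\section{Families of space curves}

Let $H\neq\{0,g+1,g+2,\dots\}$ be a semigroup of genus $g$ with at least three generators, and let $a<b<c$ be the three smallest ones. We set
\begin{equation*}
d=a+b+c,\qquad \sigma=h(a)+h(b)+h(c)\geq 2+3+4=9 .
\end{equation*}
Let $Z$ be an irreducible component of $\mc M_H$. The map $Z\to\mc M_g$ has finite fibers, because a curve has finitely many Weierstrass points.

We denote by $\mc P$ the space of collections $(C,p,x,y,z)$, where $(C,p)\in Z$ and $x,y,z$ are functions regular on $C\setminus p$ with poles of orders $a,b,c$ at $p$.\footnote{We pass to a finite cover of $Z$ that carries a universal curve, and we give all parameter spaces the reduced structure. A general point is a point outside a countable union of proper subvarieties.} This space is irreducible, and
\begin{equation}\label{dimP}
\dim\mc P=\dim Z+\sigma=d+1+\gamma(a)+\gamma(b)+\gamma(c)-\codim Z .
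\end{equation}
In Sections 1 and 2 we assume that $Z$ violates the inequality of the introduction. By (\ref{dimP}), this means that
\begin{equation}\label{hyp}
\dim\mc P\geq 2g-1+\sigma\qquad\text{and}\qquad\dim\mc P\geq d+2 .
\end{equation}

We will use two consequences of the choice of $a,b,c$.

(A) A function regular on $C\setminus p$ with a pole of order $e<c$ is a linear combination of monomials $x^iy^j$ with $ai+bj\leq e$. Indeed, all elements of $H$ below $c$ lie in $\langle a,b\rangle$.

(B) A function regular on $C\setminus p$ with a pole of order $a$, $b$ or $c$ cannot be written as $\varphi(u)$, where $u\in\mb C(C)$ and $\varphi$ is a rational function of degree at least $2$. Indeed, $\varphi$ would have only one pole, so after a change of $u$ it would be a polynomial. Then $u$ would be regular on $C\setminus p$, and a generator of $H$ would be a proper multiple of an element of $H$.

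\begin{lem}\label{bir}
For a general point of $\mc P$, the curve $C$ has no map of degree greater than one onto a curve of positive genus, and $\mb C(C)=\mb C(x,y)$.
\end{lem}

\begin{proof}
By the Riemann-Hurwitz formula, the curves having such a map form countably many families of dimension at most $2g-2$ in $\mc M_g$. The image of $Z$ has dimension at least $2g-1$. This proves the first statement. If $\mb C(x,y)$ were a proper subfield, it would therefore have the form $\mb C(u)$. By (B), both $x$ and $y$ would have degree one in $u$, which is impossible since $a\neq b$.
\end{proof}

Hence the image of $C\setminus p$ in $\mb A^3$ determines a general point of $\mc P$ up to finitely many choices. Let us define the normal sheaf $N$ by the exact sequence
\begin{equation}\label{normal}
0\to T_C(-p)\xrightarrow{(dx,dy,dz)}\mc O(ap)\oplus\mc O(bp)\oplus\mc O(cp)\to N\to 0 .
\end{equation}
A tangent vector $\xi$ to $\mc P$ lifts locally on $C$ to a vector field on the universal curve that is tangent to the section $p$. Two lifts differ by a section of $T_C(-p)$. Therefore the derivatives $(\xi x,\xi y,\xi z)$ define a global section of $N$, the normal field of $\xi$.

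At a general point of $\mc P$, the normal field of a nonzero vector is not a torsion section. Otherwise we could find locally a nonzero vector field on $\mc P$ along whose trajectories the image curve in $\mb A^3$ does not change.

The sequence (\ref{normal}) gives $\chi(N)=d+1$. It follows from (\ref{hyp}) that $H^1(N)\neq0$. By Serre duality, there exist differentials $\omega_1,\omega_2,\omega_3$, not all zero, such that
\begin{equation}\label{rel}
\omega_1\,dx+\omega_2\,dy+\omega_3\,dz=0 .
\end{equation}
They are holomorphic and vanish at $p$ to orders at least $a,b,c$ respectively. The expression
\begin{equation*}
\alpha(\xi)=\omega_1\,\xi x+\omega_2\,\xi y+\omega_3\,\xi z
\end{equation*}
does not depend on the lift of $\xi$, by (\ref{rel}). It is a holomorphic differential on $C$.

\begin{prop}\label{surf}
There is a rational map that assigns to a general point $m\in\mc P$ an irreducible surface $X_m\subset\mb A^3$ containing the corresponding curve. The dimension $n$ of the family of surfaces $X_m$ satisfies $n\leq g$.
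\end{prop}

\begin{proof}
Let $\mc C^k$ be the $k$-th fiber power over $\mc P$ of the universal curve with the section $p$ removed. Consider the evaluation map $\mc C^k\to(\mb A^3)^k$. A general point $(m,s)=(m,s_1,\dots,s_k)$ lies on a unique component $L_k(m,s)$ of the fiber of this map. We have
\begin{equation}\label{Lk}
\dim L_k\geq\dim\mc P-2k .
\end{equation}
By (\ref{hyp}), this number is positive for $k\leq g+1$. The projection $L_k\to\mc P$ has finite fibers. Hence for $k\leq g+1$ the curves parametrized by $L_k$ sweep out an irreducible variety $X_k(m,s)$ of dimension at least two.

Let $k=g$, and let $\xi$ be the image in $T\mc P$ of a tangent vector to $L_g$ at a general point. The normal field of $\xi$ vanishes at $s_1,\dots,s_g$, and therefore $\alpha(\xi)$ vanishes at these points. A holomorphic differential vanishing at $g$ general points is zero, so $\alpha(\xi)=0$. Thus at a general point of $C$ the tangent vector to the curve and all the vectors $(\xi x,\xi y,\xi z)$ lie in the plane defined by $(\omega_1:\omega_2:\omega_3)$. We conclude that $X_g(m,s)$ is a surface.

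Forgetting any one of the points maps $L_{g+1}$ into the corresponding $L_g$. Hence $X_{g+1}(m,s_0,\dots,s_g)$ coincides with each of the $g+1$ surfaces $X_g$ obtained in this way. This shows that $X_g(m,s)$ does not change when one of the points $s_i$ is replaced by another general point. So it depends only on $m$. We denote it by $X_m$.

Let $\mc F$ be the component through $m$ of the fiber of the map $m\mapsto X_m$. By construction, $L_g(m,s)$ projects into $\mc F$. Its tangent space embeds into the subspace of $T_m\mc F$ where the normal field vanishes at $s_1,\dots,s_g$. This subspace is nonzero and the points are general, so each of the $g$ points imposes at least one condition. Using (\ref{Lk}), we obtain
\begin{equation*}
\dim\mc F\geq g+\dim L_g\geq\dim\mc P-g .
\end{equation*}
Since $n=\dim\mc P-\dim\mc F$, this completes the proof.
\end{proof}

From now on we fix a general point of $\mc P$. We keep the notation $C$ for its curve, $X$ for its surface, and $\mc F$ for the family of curves on $X$ defined in the proof. These curves sweep out $X$, and $C$ is a general one among them. We have
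\begin{equation}\label{F}
\dim\mc P=n+\dim\mc F,\qquad \dim\mc F\geq g-1+\sigma .
\end{equation}

\begin{lem}\label{res}
Let $V$ be a finite-dimensional space of rational functions on $X$ whose restrictions to a general curve of $\mc F$ belong to $H^0(\mc O(cp))$. Then the restriction of $V$ to a general curve of $\mc F$ is injective.
\end{lem}

\begin{proof}
We have $\sigma\geq 5+h(c)\geq c+6-g$, and so $\dim\mc F\geq c+5$. Passing through a point of a surface imposes at most one condition on a family of curves. Hence the curves of $\mc F$ through $c+1$ general points of $C$ move in a family of positive dimension containing $C$, and they sweep out $X$. A function from $V$ that vanishes on $C$ has at least $c+1$ zeros and at most $c$ poles on a general curve of this family. Therefore it vanishes on $X$.
\end{proof}

\section{Rational surfaces}

Let $S$ be a smooth projective model of $X$ on which $x,y,z$ define morphisms to $\mb P^1$. We denote their fibers over $\infty$ by $D_x,D_y,D_z$, and we set
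\begin{equation*}
B=D_x+D_y+D_z,\qquad D=B_{\mathrm{red}} .
\end{equation*}
We choose $S$ so that $D$ has simple normal crossings. By resolving the generic fiber, we can make these choices simultaneously over a dense open part of the $n$-dimensional family of surfaces. The divisor $B$ is nef and big; hence $D$ is connected.

The curve $C$ maps birationally onto a curve in $S$, which we denote by the same letter in intersection numbers. This curve moves, so it is nef. The divisors $D_x,D_y,D_z$ pull back to $ap,bp,cp$. Let $K$ be the canonical class of $S$. We set
\begin{equation*}
\tau=-(K+D)\cdot C,\qquad M=K+D+B .
\end{equation*}
Then $M\cdot C=d-\tau$.

\begin{lem}\label{rat}
We have $K\cdot C<0$ and
\begin{equation}\label{count}
\dim\mc P\leq n+\tau+g .
\end{equation}
The surface $S$ is rational, and $dx\wedge dy\neq0$ on $S$.
\end{lem}

\begin{proof}
In the family $\mc F$, the preimage of $D$ is supported on the section $p$. Therefore the normal fields of tangent vectors to $\mc F$ are sections of the quotient of $T_S(-\log D)|_C$ by the saturation of $T_C(-p)$. This quotient is a line bundle of degree at most $\tau+2g-1$. By (\ref{F}) it has more than $g$ independent sections, so it is non-special. Hence $\dim\mc F\leq\tau+g$, which gives (\ref{count}). It follows also that $\tau>0$, and so $K\cdot C<0$. Since $C$ is nef, $S$ is birationally ruled.

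Notice that the general curves of $\mc F$ cannot all be isomorphic. Otherwise we would have $\dim Z\leq n\leq g<2g-1$.

If $S$ were ruled over a curve of positive genus, then by Lemma \ref{bir} the curves of $\mc F$ would map isomorphically onto this curve. If $dx\wedge dy=0$, they would all have the same image in the $(x,y)$-plane, and by the same lemma they would be birational to it. Both cases are excluded by the previous remark.
\end{proof}

Since $S$ is rational, the Stein factorization of a pencil on $S$ passes through $\mb P^1$. It follows from (B) that the general fibers of $x$, $y$ and $z$ are irreducible. The same holds for every nonzero linear combination of $x$ and $y$.

\begin{lem}\label{gamma}
We have $n\leq\chi(\mc O_S(M))$, and the class $C+K-M$ is effective.
\end{lem}

\begin{proof}
On the total space of the family of surfaces, $dx$ is a section of $\Omega^1(\log D)(D_x)$, and similarly for $dy$ and $dz$. Let $\eta$ be a tangent vector to the base. We lift $\eta$ locally to a vector field tangent to $D$, contract it with $dx\wedge dy\wedge dz$, and restrict to $S$. The result does not depend on the lift, because a $3$-form vanishes on a surface. It is a section of $\mc O_S(K+D+B)$, and it is zero only if the normal displacement of $X$ in the direction $\eta$ is zero. As in the case of curves, at a general point of the base this happens only for $\eta=0$. Hence $n\leq h^0(M)$.

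Consider the exact sequence
\begin{equation*}
0\to\mc O_S(K+B)\to\mc O_S(M)\to\omega_D\otimes\mc O_S(B)\to0 .
\end{equation*}
The first sheaf has no higher cohomology, by the Kawamata-Viehweg theorem. The group $H^1$ of the last sheaf is dual to $H^0(D,\mc O(-B))$. It vanishes, because $D$ is reduced and connected, $B$ is nef, and $B\cdot D>0$. Thus $h^0(M)=\chi(M)$, and the first statement follows.

The arithmetic genus of the image of $C$ in $S$ is at least $g$. Using Serre duality, (\ref{count}) and (\ref{hyp}), we obtain
\begin{equation*}
\chi(C+K-M)=\chi(M-C)\geq n-(d-\tau+1-g)\geq\dim\mc P-d-1\geq1 .
\end{equation*}
The same inequalities give $M\cdot C=d-\tau\leq n+g-2\leq 2g-2$. On the other hand, $C^2\geq 2g-2-K\cdot C>2g-2$. Since $C$ is nef, we get $h^2(C+K-M)=h^0(M-C)=0$. This proves the second statement.
\end{proof}

\begin{lem}\label{plane}
The general fiber of $z:S\to\mb P^1$ has positive genus, and the class $K+M$ is effective.
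\end{lem}

\begin{proof}
The second statement follows from the first. Indeed,
\begin{equation*}
K+M=(K+D+D_x+D_y)+(K+D_z).
\end{equation*}
The first summand has the section $dx\wedge dy$. On a rational surface, $h^0(K+D_z)$ is the genus of the general fiber of $z$.

The space $\mc P$ is invariant under the substitutions $z\mapsto z+\lambda x+\mu y$, and the surfaces $X_m$ transform accordingly. Hence the general fiber of $z$ has the same genus as the general plane section of $X$. Let us assume that this genus is zero.

Let $\delta$ be the degree of $X$. We have $\delta\geq2$, because $1,x,y,z$ are linearly independent on $C$. Let $V$ be the space of rational functions on a resolution of the closure of $X$ in $\mb P^3$ whose poles are bounded by the plane at infinity. Restricting to a plane section, we find $\dim V=\delta+2$. Thus $V$ maps $X$ birationally onto a surface of degree $\delta$ in $\mb P^{\delta+1}$. By del Pezzo's theorem \cite{EH2}, this surface is a rational normal scroll (possibly a cone) or the Veronese surface.

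We apply Lemma \ref{res} to the span of $V$ and of the monomials $x^iy^j$ with $ai+bj<c$. Together with (A), it shows that every element of $V$ is equal on $X$ to a linear combination of $z$ and of these monomials. In particular, if $\delta\geq3$, then $V$ contains a polynomial $Q(x,y)$ of degree at least two. Let $Q_0$ be its homogeneous part of highest degree.

\emph{A scroll of degree $\delta\geq 3$.} In this case $X$ is swept out by lines on which all functions from $V$ have degree at most one. The form $Q_0$ vanishes on the direction of each line. Hence some linear factor $u$ of $Q_0$ is constant on each line. The pole order of $u$ on $C$ is $a$ or $b$. We put $v=y$ in the first case and $v=x$ in the second. The general fiber of $u$ is irreducible, so it is a single line. It follows that $1,v,z$ are linearly dependent over $\mb C[u]$. This is impossible on $C$: since $a,b,c$ are generators, the pole orders of $1,v,z$ are distinct modulo the pole order of $u$.

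\emph{The Veronese surface.} In this case $V$ consists of the ratios $q/q_0$, where $q$ runs over all ternary quadratic forms and $q_0$ is fixed. Write $x=q_1/q_0$ and $y=q_2/q_0$.

If $q_0$ is irreducible, then it divides $Q_0(q_1,q_2)$, because $Q(x,y)\in V$. So it divides a nontrivial linear combination of $q_1$ and $q_2$. This contradicts the linear independence of $1,x,y$.

If $q_0=\ell_1\ell_2$ with non-proportional factors, then $V$ contains $\ell_1/\ell_2$ and $\ell_2/\ell_1$. Both are regular on $C\setminus p$, so they are constant on $C$. This contradicts Lemma \ref{res}.

If $q_0=\ell^2$, then $V$ is spanned by $1,u,v,u^2,uv,v^2$ for some functions $u,v$. Their pole orders on $C$ are at most $c/2$. By (A), the function $z$ is then a combination of monomials $x^iy^j$ with $ai+bj\leq c$. This is impossible, because $c\notin\langle a,b\rangle$.

\emph{A quadric.} Let $G(x,y,z)=0$ be the equation of $X$. Among the monomials occurring in $G$, the largest pole order must be attained twice. Since $a,b,c$ are generators, the only two monomials of degree at most two that can have the same pole order are $xz$ and $y^2$. Hence $a+c=2b$, both of these monomials occur in $G$, and $z^2$, $yz$ do not occur. In particular, $n\leq7$.

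The quadratic part of $G$ is nondegenerate, so $X$ has at most a node. Therefore the residue form $dx\wedge dy/G_z$ is regular on a resolution of $X$. Here $G_z=\partial G/\partial z$ is a polynomial of degree one in $x$. Contracting this form with the normal field of a nonzero vector $\xi\in T\mc F$, we obtain the nonzero differential
\begin{equation*}
(\xi x\,dy-\xi y\,dx)/G_z .
\end{equation*}
It is regular on $C\setminus p$ and has a pole of order at most $b+1$ at $p$. Thus $\dim\mc F\leq g+b$ and $\dim\mc P\leq g+b+7$. Since $d=3b$ and $\sigma\geq9$, the inequalities (\ref{hyp}) give $b\geq g+1$ and $2b\leq g+5$. Hence $b\leq4$. A semigroup with three generators has $a\geq3$, so $(a,b,c)=(3,4,5)$ and $g=2$. This contradicts $2b\leq g+5$.
\end{proof}

The effective classes of Lemmas \ref{gamma} and \ref{plane} add up to $C+2K$. We need the following variant of the numerical connectedness of nef divisors.

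\begin{lem}\label{conn}
Let $C$ be an irreducible curve with $C^2\geq0$ on a smooth projective surface, and assume that $C$ meets every $(-1)$-curve. If $C+2K$ is linearly equivalent to $A_1+A_2$ with $A_1,A_2\geq0$, then $A_1\cdot A_2\geq0$.
\end{lem}

\begin{proof}
Suppose first that $L=C+2K$ is nef. If $L^2>0$, we can write $A_1=tL+R$ and $A_2=(1-t)L-R$, where $0\leq t\leq1$ and $R\cdot L=0$. The Hodge index theorem gives $A_1\cdot A_2=t(1-t)L^2-R^2\geq0$. If $L^2=0$, then $L\cdot A_1=0$ and $A_1\cdot A_2=-A_1^2$. This number is non-negative by the same theorem when $L$ is not numerically trivial. When $L$ is numerically trivial, $A_1=A_2=0$.

Suppose now that $L\cdot E<0$ for an irreducible curve $E$. Then $E^2<0$ and $K\cdot E<0$. Hence $E$ is a $(-1)$-curve, and $C\cdot E=1$. The integers $A_1\cdot E$ and $A_2\cdot E$ add up to $-1$, so their product is not positive. Let us contract $E$ and denote the images of divisors by primes. Then
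\begin{equation*}
A_1\cdot A_2=A_1'\cdot A_2'-(A_1\cdot E)(A_2\cdot E)\geq A_1'\cdot A_2' .
\end{equation*}
The image of $E$ is a point of $C'$, so $C'$ again meets every $(-1)$-curve. We conclude by induction on the Picard number.
\end{proof}

\begin{prop}\label{half}
Under the assumptions (\ref{hyp}), we have $2\dim\mc P\leq 2g+d+\sigma$.
\end{prop}

\begin{proof}
Let us contract $(-1)$-curves disjoint from $C$ until none are left. We obtain a smooth rational surface $S_1$, and we use the same letters for the images of our divisors on it. Intersection numbers with $C$ do not change, and effective classes remain effective. The contraction of a curve $E$ increases $\chi(M)$ by $s(s+1)/2\geq0$, where $s=M\cdot E$. Hence on $S_1$ Lemma \ref{gamma} gives
\begin{equation*}
2n-2\leq M\cdot(M-K).
\end{equation*}
By Lemmas \ref{gamma}, \ref{plane} and \ref{conn}, we have $(K+M)\cdot(C+K-M)\geq0$ on $S_1$. Substituting $M-K=B+D$ and $K\cdot C=-\tau-D\cdot C$, we obtain
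\begin{equation}\label{key}
2n-2\leq (K+M)\cdot C-K\cdot(B+D)=d-2\tau-K\cdot B-(K+C)\cdot D .
\end{equation}
It remains to estimate the last two terms.

The divisor $D_x$ on $S_1$ is linearly equivalent to an irreducible curve, the image of a general fiber of $x$. Let $\pi_x\geq0$ be its arithmetic genus. The Riemann-Roch theorem and Lemma \ref{res} give
\begin{equation*}
\pi_x-K\cdot D_x=\chi(D_x)\leq h^0(S_1,D_x)\leq h(a).
\end{equation*}
The same argument applies to $y$ and $z$, and $\pi_z\geq1$ by Lemma \ref{plane}. Adding the three inequalities, we get
\begin{equation*}
-K\cdot B\leq\sigma-1 .
\end{equation*}

The class $K+C$ is effective and nonzero, since $S_1$ is rational and $g\geq2$. A curve on which it has negative degree would be a $(-1)$-curve disjoint from $C$. Hence $K+C$ is nef. As $B$ is nef and big, the Hodge index theorem gives $(K+C)\cdot B>0$. The support of $B$ is $D$, and therefore
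\begin{equation*}
(K+C)\cdot D\geq1 .
\end{equation*}

Now (\ref{key}) becomes $2(n+\tau)\leq d+\sigma$, and the statement follows from (\ref{count}).
\end{proof}

\section{Weierstrass cycles}

\begin{thm}\label{main}
Let $H$ be a numerical semigroup of genus $g$ with at least three generators, and let $a<b<c$ be the three smallest ones. Every component $Z$ of $\mc M_H$ satisfies
\begin{equation*}
\codim Z\geq\min\{\,g,\ \gamma(a)+\gamma(b)+\gamma(c)\,\},
\end{equation*}
where the codimension is taken in $\mc M_{g,1}$.
\end{thm}

\begin{proof}
For $H=\{0,g+1,g+2,\dots\}$ there is nothing to prove. For any other $H$, a component violating the inequality satisfies (\ref{hyp}). The sum of the two inequalities (\ref{hyp}) is $2\dim\mc P\geq 2g+d+\sigma+1$. This contradicts Proposition \ref{half}.
\end{proof}

The semigroups with two generators are treated in \cite[Section 2.4]{Pf}. For them $\mc M_H$ is irreducible of codimension $\gamma(a)+\gamma(b)=\ewt(H)$.

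\begin{thm}\label{pfl}
Let $H$ be a numerical semigroup of genus $g\geq 2$ with at most three generators below the largest gap. If $\ewt(H)<g$, then $\mc M_H$ is nonempty and all its components have codimension $\ewt(H)$. If $\ewt(H)\geq g$, then all its components have codimension at least $g$. In particular, Pflueger's conjecture holds for $H$.
\end{thm}

\begin{proof}
Generators above the largest gap do not contribute to the effective weight. Hence by Theorem \ref{main} and the remark following it, every component has codimension at least $\min\{g,\ewt(H)\}$. By \cite[Theorem 1.2]{Pf}, every component has codimension at most $\ewt(H)$. By \cite[Theorem 1.3]{Pf}, the locus $\mc M_H$ is nonempty when $\ewt(H)<g$.
\end{proof}

The theorem places no restriction on the generators above the largest gap. It applies, for example, to every semigroup with $a\leq4$. Indeed, there is at most one generator in each residue class modulo $a$, and the class of the largest gap contains no element of $H$ below that gap.

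The number $g$ in both theorems is optimal for $g\geq8$. Let $C$ be a general double covering of an elliptic curve, and let $p$ be a ramification point. The gaps at $p$ are $2$ and the odd numbers $1,3,\dots,2g-3$, so that $H=\langle4,6,2g-1,2g+1\rangle$. These pointed curves depend on $2g-2$ parameters. Hence $\mc M_H$ has a component of codimension $g$, while $\ewt(H)=\gamma(4)+\gamma(6)=2g-7>g$.

Let us return to the cycles considered in \cite{LS}. For a partition $\mu$, let $W_\mu\subset\mc M_{g,1}$ be the locus where
\begin{equation*}
h^0(\mc O((g+i-\mu_i)p))\geq i+1\qquad\text{for all } i\geq 1 .
\end{equation*}
This locus comes from a Schubert cycle by means of the Krichever map.

\begin{cor}
If $\mu$ has at most three parts and $|\mu|\leq g/2$, then every component of $W_\mu$ has codimension $|\mu|$. Consequently, the pullback of the Schubert class, calculated in \cite{LS} in terms of shifted Schur functions, is a linear combination of the classes of these components with positive coefficients.
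\end{cor}

\begin{proof}
Since $W_\mu$ is a degeneracy locus, each of its components $Y$ has codimension at most $|\mu|<g$. Let $n_1<n_2<\cdots$ be the positive elements of the Weierstrass semigroup at a general point of $Y$. Then $\gamma(n_i)=g+i-n_i\geq\mu_i$.

Let $r\leq3$ be the number of parts of $\mu$. If $n_1,\dots,n_r$ are generators, then Theorem \ref{main} and the remark following it give $\codim Y\geq|\mu|$. Otherwise $2n_1\leq n_r\leq g+2$. In this case the same results give
\begin{equation*}
\codim Y\geq\gamma(n_1)=g+1-n_1\geq g/2\geq|\mu| .
\end{equation*}
The statement about classes holds for any degeneracy locus of the expected codimension; see \cite[Theorem 14.3]{Ful}.
\end{proof}

The argument stops at three functions because of (\ref{Lk}). Passing through $g$ points of $\mb A^3$ imposes $2g$ conditions, and a Weierstrass cycle of codimension less than $g$ has enough parameters for this. In $\mb A^4$ one would need $3g$ parameters. Thus the remaining cases of the conjecture require a replacement for Proposition \ref{surf}.

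\end{document}
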